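\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tw}{tw}

\newcounter{claim}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{claim}%
\noindent(\theclaim) \emph{#1}\par\medskip}

\title[A short proof of the connectification theorem]
{Basic obstructions in $H$-free graphs:\\
a short proof of the connectification theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A class of graphs is \emph{clean} if each of its members of large treewidth
has an induced subgraph that is a large complete graph, a large complete
bipartite graph, a subdivision of a large wall, or the line graph of such a
subdivision. Abrishami, Alecu, Chudnovsky, Hajebi and Spirkl proved that one
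obtains a clean class by forbidding the \emph{connectifications} of a
subdivided star forest. These are the graphs formed by joining its roots, in a
prescribed order and far apart, by a subdivided star, a path, a caterpillar or
the line graph of a caterpillar.

We give a short proof of this theorem. The structure theorem for excluded
topological minors, the induced grid theorem for minor-closed classes and
Davies' theorem on bloated trees are no longer needed. The main new step is a
contraction argument that reduces graphs with no large block to graphs of
bounded degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}
We consider only finite simple graphs. The Grid Theorem \cite{RS} says that a
graph of large treewidth has a subdivision of a large wall as a subgraph. For
induced subgraphs the list of outcomes must be longer. The \emph{$t$-basic
obstructions} are $K_t$, $K_{t,t}$, the subdivisions of the wall
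$W_{t\times t}$, and the line graphs of these subdivisions. A graph is
\emph{$t$-clean} if it has none of them as an induced subgraph, and a class is
\emph{clean} if, for each $t$, its $t$-clean members have bounded treewidth.

Examples of Pohoata \cite{Pohoata} and Davies \cite{DaviesOWR} show that not
every class is clean. Proper minor-closed classes are clean \cite{Aboulker},
and so are classes of bounded degree \cite{Korhonen}. Building on work of
Wei\ss auer \cite{Wholes} and of Lozin and Razgon \cite{LR}, Abrishami, Alecu,
Chudnovsky, Hajebi and Spirkl proved the following two theorems. A
\emph{branch vertex} is a vertex of degree at least three, and a
\emph{subdivided star forest} is a forest with at most one branch vertex in
each component.

\begin{theorem}[Abrishami et al.\ \cite{VII}]\label{dichotomy}
The graphs with no induced copy of a given graph $H$ form a clean class exactly
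when $H$ is a subdivided star forest.
\end{theorem}

\begin{theorem}[Abrishami et al.\ \cite{VII}]\label{doublestar}
Suppose that one component of a forest $H$ has at most two branch vertices, and
the others have at most one each. Then the graphs with no induced subdivision
of $H$ form a clean class.
\end{theorem}

Theorem~\ref{dichotomy} was later extended to finite sets of forbidden graphs
\cite{XIII}. Its ``if'' part and Theorem~\ref{doublestar} are consequences of
the main theorem of \cite{VII}, stated below as Theorem~\ref{main}. That
theorem finds, in a $t$-clean graph of large treewidth, a given subdivided star
forest together with a ``connectifier'' that joins its roots.

The proof in \cite{VII} has two long steps. The first finds a large
\emph{block}, that is, many vertices no two of which can be separated by a
small set. It applies the structure theorem for excluded topological minors
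\cite{EW,GM}, uses \cite{Aboulker} or \cite{Korhonen} to find a wall in a
torso, and then transfers the wall to the original graph. Bonnet \cite{Bonnet}
has given another proof of this step, which avoids the transfer but still uses
the structure theorem and a grid theorem for minor-closed classes. The second
step extracts a connectifier from a connected graph, by a case analysis of the
bloated trees of Davies \cite{DaviesVM}. Apart from Bonnet's variant of the
first step, we know of no other proof of Theorem~\ref{main}.

\subsection*{Our results}
We prove Theorem~\ref{main} in full and deduce Theorems~\ref{dichotomy}
and~\ref{doublestar}. We quote only Ramsey's theorem, the Grid Theorem,
Korhonen's theorem on graphs of bounded degree, and the standard passage from
induced grid minors to induced walls. The proof in \cite{VII} also depends on
all four. There are three simplifications.

First, we find a block without decomposing the graph
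(Lemma~\ref{contract}). We take a subdivided wall and shorten its subdivided
edges wherever they lie behind a small separator. If there is no large block,
then all but a few vertices of the resulting graph have bounded degree, and a
single application of Korhonen's theorem finishes the step.

Second, we find a connectifier directly (Lemma~\ref{connectifier}). In a
minimal connected graph containing a set $X$, every vertex outside $X$ is a
cutvertex. Hence the loose ends of any connected induced subgraph can be
extended to $X$ without interfering with each other. It is then enough to look
at the neighbors of one vertex or of one shortest path.

Third, we join the roots of the stars by shortest paths
(Lemma~\ref{stars}). A shortest path has few vertices near any one root, and so
it damages little of each star. This replaces an argument in \cite{VII} that
contracts the stars, finds a connectifier, undoes the contraction and finds a
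second connectifier.

Several ideas are borrowed. The plan of growing stars from the vertices of a
block comes from \cite{Wholes,LR,VII}. The proof of Lemma~\ref{scatter}, and
the deletion of vertices with many neighbors in the stars, follow \cite{VII}.
The closest result to Lemma~\ref{contract} that we know is Wei\ss auer's
theorem \cite{Wblocks} that a graph with no large block has a tree
decomposition whose torsos have few vertices of large degree.

Two intermediate results of \cite{VII}, its Theorem~5.2 on connectifiers and
its Theorem~6.5 on ``strong'' blocks, say more than their replacements here.
The main theorem does not need this extra strength, and we do not reprove them.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects definitions and quoted results.
Section~\ref{sec:construction} treats the ``only if'' part of
Theorem~\ref{dichotomy} and plays no role in the proof of the main theorem.
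Section~\ref{sec:statement} states the main theorem and derives its
consequences. Connectifiers are found in Section~\ref{sec:connectifier} and
blocks in Section~\ref{sec:block}. Sections~\ref{sec:distant}
and~\ref{sec:stars} turn a block into many stars attached to a connected graph,
and Section~\ref{sec:proof} assembles the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Graphs and paths}
Numerical parameters are positive integers, and $[n]=\{1,\dots,n\}$. We always
assume $t\geq 2$, as the case $t=1$ is trivial. We identify a set of vertices
with the subgraph it induces. A graph is \emph{$H$-free} if it has no induced
copy of $H$. We write $N(A)$ for the set of vertices outside $A$ with a
neighbor in $A$. Two sets are \emph{anticomplete} if they are disjoint and no
edge joins them. A \emph{geodesic} is a shortest path between its ends; every
geodesic is induced. An \emph{induced minor} is obtained by deleting vertices
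and contracting edges.

\subsection*{Stars}
A \emph{rooted subdivided star} is a rooted tree in which every vertex other
than the root has degree at most two. Its \emph{legs} are the components left
when the root is deleted. The one with $\delta$ legs of $\lambda$ vertices each
is denoted by $S_{\delta,\lambda}$. A \emph{rooted subdivided star forest} is a
disjoint union of rooted subdivided stars.

\subsection*{Walls}
The wall $W_{n\times n}$ is the elementary $(n\times n)$-wall of
\cite{Aboulker}. It has maximum degree at most three and fewer than $2n^2$
vertices. Its vertex set is partitioned into $n$ paths called \emph{rows}, and
also into $n$ paths called \emph{columns}. Each row meets each column in one or
two vertices. The unions of a row and a column form a bramble of order $n$, so
$\tw(W_{n\times n})\geq n-1$. A subdivision of $W_{n\times n}$ inherits rows
and columns, and its original vertices are called \emph{nails}.

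\subsection*{Blocks}
A set $B\subseteq V(G)$ is \emph{$k$-inseparable} if, for every set $M$ of
fewer than $k$ vertices, $B\setminus M$ lies in one component of
$G\setminus M$. A \emph{$k$-block} is a $k$-inseparable set of at least $k$
vertices; we do not require it to be maximal. A $k$-block of a subgraph of $G$
is also a $k$-block of $G$.

\subsection*{Quoted results}
Ramsey's theorem \cite{Ramsey} states that, given $c,q,r$, every coloring of
the $r$-subsets of a sufficiently large set with $c$ colors is constant on the
$r$-subsets of some $q$-element set. Let $R(a,b)$ be the least number of
vertices that forces a clique of size $a$ or a stable set of size $b$. For
$s=R(t,t)$, a $t$-clean graph has no $K_{s,s}$ subgraph. We also use the
following.

\begin{theorem}[Robertson and Seymour \cite{RS}]\label{grid}
For every $n$, every graph of sufficiently large treewidth has a subdivision of
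$W_{n\times n}$ as a subgraph.
\end{theorem}

\begin{theorem}[Korhonen {\cite[Theorem 1]{Korhonen}}]\label{korhonen}
For all $d,g$ there is $\gamma=\gamma(d,g)$ such that every graph of maximum
degree at most $d$ and treewidth at least $\gamma$ has the $(g\times g)$-grid
as an induced minor.
\end{theorem}

\begin{theorem}[Aboulker, Adler, Kim, Sintiari and Trotignon
\cite{Aboulker}]\label{gridtowall}
For every $t$ there is $g=g(t)$ such that every graph with the
$(g\times g)$-grid as an induced minor has an induced subgraph that is a
subdivision of $W_{t\times t}$ or the line graph of such a subdivision.
\end{theorem}

Theorem~\ref{gridtowall} comes from the proof of \cite[Theorem 1.1]{Aboulker}.
See \cite[Section 4]{Korhonen}, where it is used to deduce from
Theorem~\ref{korhonen} that classes of bounded degree are clean.

\section{The construction of Pohoata and Davies}\label{sec:construction}

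For completeness we prove the ``only if'' part of Theorem~\ref{dichotomy}. We
use the graphs of \cite{Pohoata,DaviesOWR} and the variant of them introduced
in \cite{VII}.

\begin{theorem}\label{onlyif}
If $H$ is not a subdivided star forest, then the class of $H$-free graphs is
not clean.
\end{theorem}

\begin{proof}
Let $h=|V(H)|$, so $h\geq 3$. For $\rho\in\{1,2\}$, form $J_{n,\rho}$ from $n$
disjoint paths, each with vertices numbered $1,\dots,2h(n+1)$, by adding
\emph{hubs} $z_1,\dots,z_n$ and joining $z_i$ to the vertices numbered
$2hi+1,\dots,2hi+\rho$ on every path. Contracting the paths gives $K_{n,n}$, so
$\tw(J_{n,\rho})\geq n$.

Any two hubs are at distance more than $h$. Hence every cycle has length more
than $2h$, except for triangles when $\rho=2$. So if $H$ has a cycle, then
$J_{n,1}$ is $H$-free. Otherwise $H$ is a forest with two branch vertices in
one component. Then $J_{n,2}$ is $H$-free, because only its hubs have three
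pairwise non-adjacent neighbors.

It remains to find one $t$ for which every $J_{n,\rho}$ is $t$-clean. These
graphs have no cycle of length four, and hence no $K_4$ or $K_{2,2}$. Let $J$
be an induced subgraph of maximum degree at most four. Let $N_1,\dots,N_r$ be
the closed neighborhoods in $J$ of its hubs, in order, and put
$N_0=N_{r+1}=\emptyset$. Each component of $J\setminus\bigcup_i N_i$ is a path
whose neighbors lie in $N_i\cup N_{i+1}$ for some $i$. So $J$ has a path
decomposition in which each bag consists of some $N_i\cup N_{i+1}$ and at most
two more vertices, and $\tw(J)\leq 11$. Subdivisions of $W_{t\times t}$ and
their line graphs have maximum degree at most four, and for large $t$ their
treewidth exceeds $11$. Any such $t\geq 4$ will do.
\end{proof}

\section{Connectifications and the main theorem}\label{sec:statement}

Let $\theta\geq 2$. A path is \emph{$\sigma$-spaced by} $(v_1,\dots,v_\theta)$
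if it runs from $v_1$ to $v_\theta$ through these vertices in order, with at
least $\sigma$ edges between consecutive ones. A \emph{$\sigma$-connectifier
with terminals $(x_1,\dots,x_\theta)$} is a graph of one of the following
types.
\begin{enumerate}[(C1)]
\item A rooted subdivided star with $\theta$ legs, each of at least $\sigma$
vertices, whose leaves are $x_1,\dots,x_\theta$.
\item A path that is $\sigma$-spaced by $(x_1,\dots,x_\theta)$.
\item For $\theta\geq3$, a \emph{caterpillar}: a path that is $\sigma$-spaced
by $(x_1,v_2,\dots,v_{\theta-1},x_\theta)$, together with a pendant path of
positive length from $v_i$ to $x_i$ for each $1<i<\theta$.
\item The line graph of a graph of type (C3), where $x_i$ is the edge incident
with the $i$th terminal of that graph.
\end{enumerate}

Let $F$ be a rooted subdivided star forest with $\theta\geq2$ components, and
let $\pi$ be a bijection from $[\theta]$ to its set of roots. A
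\emph{$\sigma$-connectification of $F$ with respect to $\pi$} is the union of
$F$ and a $\sigma$-connectifier with terminals $(\pi(1),\dots,\pi(\theta))$
that shares only these vertices with $F$. The following is
\cite[Theorem 4.1]{VII}.

\begin{theorem}\label{main}
For every $\sigma$ and all $F$ and $\pi$ as above, the graphs with no induced
subgraph isomorphic to a $\sigma$-connectification of $F$ with respect to $\pi$
form a clean class.
\end{theorem}

In \cite{VII} the root in (C1) is also allowed to be a terminal. We do not need
that outcome, and omitting it can only strengthen the statement. The theorems
of the introduction follow quickly.

\begin{proof}[Proof of Theorems~\ref{dichotomy} and~\ref{doublestar}]
If $H$ is a subdivided star forest, apply Theorem~\ref{main} to the disjoint
union $F$ of two rooted copies of $H$. Every connectification of $F$ has an
induced copy of $H$, so the $H$-free graphs form a clean class. Together with
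Theorem~\ref{onlyif}, this gives Theorem~\ref{dichotomy}.

Now let $H$ be as in Theorem~\ref{doublestar}, and let $h=|V(H)|$. Let $F$
consist of $h+2$ copies of $S_{h,h}$, and consider an
$(h+1)$-connectification of $F$. The geodesic between its first two terminals
has length more than $h$ and is anticomplete to the other terminals. This
geodesic and the first two stars contain an induced subdivision of the
exceptional component of $H$. The other components of $H$ can be found in
distinct remaining stars. So the connectification has an induced subdivision of
$H$, and Theorem~\ref{main} applies.
\end{proof}

\section{Finding a connectifier}\label{sec:connectifier}

The next lemma replaces \cite[Theorem 5.2]{VII}. Its starting point is the
familiar fact that, in a minimal connected induced subgraph containing $X$,
every vertex outside $X$ is a cutvertex.

\begin{lemma}\label{connectifier}
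For all $t,\sigma$ and $\theta\geq2$ there is $m\geq2$ such that the following
holds. If $H$ is a connected $K_t$-free graph, and $X$ is a set of $m$ vertices
pairwise at distance at least $2\sigma$ in $H$, then $H$ has an induced
$\sigma$-connectifier with $\theta$ terminals, all in $X$.
\end{lemma}

\begin{proof}
If $\theta=2$, take $m=2$ and a geodesic. For $\theta\geq3$, put
\[
\Delta=R(t,\theta+1),\qquad p=2\theta(\sigma+5),\qquad
m=\Delta^{\theta(p+1)}.
\]
Deleting vertices does not decrease distances, so we may assume that no proper
connected induced subgraph of $H$ contains $X$.

\sta{\label{extend}Let $C$ be a connected induced subgraph of $H$, and let $Y$
be a set of vertices $y\in C$ for which $C\setminus\{y\}$ is connected. Then
$C$ extends to an induced subgraph of $H$ obtained by attaching at each
$y\in Y$ a pendant path $Q_y$, possibly of length zero, that ends in $X$.}

For $y\in X$ take $Q_y=\{y\}$. For $y\notin X$, the graph $H\setminus\{y\}$ is
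disconnected by minimality, so it has a component $D_y$ disjoint from the
connected set $C\setminus\{y\}$. As $H\setminus D_y$ is connected, minimality
also shows that $D_y$ meets $X$. Let $Q_y$ be a shortest path from $y$ to $X$
in $D_y\cup\{y\}$. Each $D_y$ is a component of $H\setminus C$ with
$N(D_y)=\{y\}$. These components are therefore distinct, and hence pairwise
anticomplete. Thus \eqref{extend} holds.
\medskip

Suppose that some vertex has degree at least $\Delta$. Then it is the center of
an induced $K_{1,\theta+1}$. Extend the leaves to $X$ by \eqref{extend}. At
most one leg of the result has fewer than $\sigma$ vertices, by the distance
condition on $X$. Deleting a shortest leg gives type (C1). So we may assume
that all degrees are less than $\Delta$.

Call a vertex \emph{marked} if it lies in $X$ or is a branch vertex of $H$.
Take a breadth-first search tree rooted in $X$, and join each marked vertex
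other than the root to its nearest marked proper ancestor. Unmarked vertices
have at most one child, so this gives a rooted tree in which every vertex has
fewer than $\Delta$ children. It has at least $m$ vertices, and hence more than
$\theta(p+1)$ levels. So some geodesic of $H$ contains more than $\theta(p+1)$
marked vertices.

If this geodesic contains $\theta$ vertices of $X$, then it has a subpath of
type (C2). Otherwise, deleting $X$ cuts it into at most $\theta$ subpaths, one
of which contains $p$ branch vertices of $H$. Taking every $(\sigma+5)$th of
these, we obtain a geodesic $P$, disjoint from $X$, that is $(\sigma+5)$-spaced
by branch vertices $(v_1,\dots,v_{2\theta})$.

\sta{\label{tooth}For each $1<i<2\theta$ there is a vertex $u_i\notin P$ that
has exactly one neighbor in $P$, or exactly two which are adjacent. These
neighbors are within distance one of $v_i$.}

Let $u$ be a neighbor of $v_i$ outside $P$. Since $P$ is a geodesic, the
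neighbors of $u$ in $P$ lie among three consecutive vertices $y^-,y,y^+$, one
of which is $v_i$. We can take $u_i=u$ unless $u$ is adjacent to both $y^-$ and
$y^+$. In that case \eqref{extend} applies with $C=P\cup\{u\}$ and $Y=\{y\}$.
Since $y\notin X$, the path $Q_y$ has a second vertex. Its only neighbor in $P$
is $y$, and we take it as $u_i$. Thus \eqref{tooth} holds.
\medskip

For $i\neq j$, the neighbors of $u_i$ in $P$ are at distance at least
$\sigma+3\geq4$ from those of $u_j$, so $u_i$ and $u_j$ are distinct and
non-adjacent. Choose a set $U$ of $\theta-2$ of these vertices, all with the
same number of neighbors in $P$. Then $P\cup U$ is a $\sigma$-connectifier
whose terminals are $v_1$, the vertices of $U$ in order, and $v_{2\theta}$. It
has type (C3) if that number is one, and type (C4) if it is two. Finally,
extend the terminals to $X$ by \eqref{extend}. The result is a
$\sigma$-connectifier of the same type, with its terminals in $X$.
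\end{proof}

\section{Finding a block}\label{sec:block}

The following lemma is the main new step. Claim \eqref{few} in its proof is a
known kind of observation: the vertices that cannot be cut off from a fixed
highly connected set are inseparable. A version of it appears in
\cite[Section 3]{DGM}, in an argument credited there to Chudnovsky, Gartland,
Hajebi, Lokshtanov and Spirkl. What we add is the contraction in
\eqref{monotone}.

\begin{lemma}\label{contract}
Let $n\geq k\geq2$. If $G$ has a subdivision of $W_{n\times n}$ as a subgraph
and has no $k$-block, then $G$ has an induced minor of maximum degree at most
$4k^2$ and treewidth at least $n-k$.
\end{lemma}

\begin{proof}
Let $W$ be the subdivision. By deleting vertices we may assume that
$V(G)=V(W)$. Call a set $A\subseteq V(G)$ \emph{small} if $|N(A)|<k$ and $A$
contains at most $2k^2$ nails; here $N(A)$ is taken in $G$. Call a vertex
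\emph{central} if it lies in no small set.

\sta{\label{few}There are fewer than $k$ central vertices.}

Let $M$ be a set of fewer than $k$ vertices. It meets fewer than $k$ rows and
fewer than $k$ columns of $W$. In particular, some row and some column avoid
$M$. Hence all rows and columns that avoid $M$ lie in one component $D$ of
$G\setminus M$. A nail outside $D$ lies on a row and a column that both meet
$M$, so there are at most $2k^2$ such nails. Every other component of
$G\setminus M$ is therefore small, and every central vertex outside $M$ lies in
$D$. So the set of central vertices is $k$-inseparable. As $G$ has no
$k$-block, \eqref{few} holds.

\sta{\label{monotone}Let $uv$ be an edge of $W$ such that $u$ is not a nail and
some small set contains both $u$ and $v$. Then contracting $uv$, in both $G$
and $W$, does not increase the number of central vertices.}

The graph $W/uv$ is a subdivision of $W_{n\times n}$ spanning $G/uv$, in which
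the new vertex is a nail exactly when $v$ was. So small sets and central
vertices are defined for the new pair. Let $A$ be small in $G$. If $A$ contains
both or neither of $u$ and $v$, then its image in $G/uv$ is small. In
particular, the new vertex is not central. If $A$ contains exactly one of them,
then the other lies in $N(A)$. In this case $A\setminus\{u,v\}$ is small in
$G/uv$, since its neighborhood lies in the image of $N(A)$. So every
non-central vertex other than $u$ and $v$ stays non-central. Thus
\eqref{monotone} holds.
\medskip

Perform such contractions for as long as possible, and let $G'$ and $W'$ be the
resulting graphs. Let $A$ be small in $G'$. Every vertex of $A$ that is not a
nail has both of its $W'$-neighbors in $N(A)$, as otherwise we could contract
again. Since $W'$ has maximum degree at most three, there are at most $3|N(A)|$
such vertices. Hence
\[
|A\cup N(A)|\leq 2k^2+4k\leq 4k^2,
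\]
and so every non-central vertex of $G'$ has degree at most $4k^2$. By
\eqref{few} and \eqref{monotone}, $G'$ has at most $k-1$ central vertices.
Since $\tw(G')\geq\tw(W')\geq n-1$, deleting them leaves the required induced
minor.
\end{proof}

\begin{theorem}\label{block}
For all $k$ and $t$, every $t$-clean graph of sufficiently large treewidth has
a $k$-block.
\end{theorem}

\begin{proof}
We may assume that $k\geq2$. Take $g=g(t)$ from Theorem~\ref{gridtowall} and
$\gamma=\gamma(4k^2,g)$ from Theorem~\ref{korhonen}, and put $n=k+\gamma$. By
Theorem~\ref{grid}, a graph $G$ of sufficiently large treewidth has a
subdivision of $W_{n\times n}$ as a subgraph. If $G$ has no $k$-block, then by
Lemma~\ref{contract} and Theorem~\ref{korhonen} it has the $(g\times g)$-grid
as an induced minor. So $G$ is not $t$-clean.
\end{proof}

\section{Distant vertices}\label{sec:distant}

The results of this section are essentially known; see \cite{Dvorak,LR} and
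\cite[Theorem 7.2]{VII}. We derive what we need from one standard application
of Ramsey's theorem.

\begin{lemma}\label{tidy}
For all $a,q,t$ there is $\nu=\nu(a,q,t)$ such that the following holds. Let
$G$ be $t$-clean. Let $(S_e)$ be a family of pairwise disjoint, possibly empty,
sets of at most $a$ vertices of $G$, indexed by the subsets $e\subseteq[\nu]$
of size one or two. Then there is $I\subseteq[\nu]$ of size $q$ such that $S_e$
and $S_f$ are anticomplete whenever $e,f\subseteq I$ and neither of $e,f$
contains the other.
\end{lemma}

\begin{proof}
Let $s=R(t,t)$, and number the vertices of each $S_e$. The \emph{pattern} of
$(e,f)$ is the set of pairs $(\alpha,\beta)\in[a]^2$ such that the $\alpha$th
vertex of $S_e$ and the $\beta$th vertex of $S_f$ exist and are adjacent. Call
$(e,f)$ and $(e',f')$ \emph{alike} if an increasing bijection from $e\cup f$ to
$e'\cup f'$ maps $e$ to $e'$ and $f$ to $f'$. Color each subset of $[\nu]$ of
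size two, three or four by the list of patterns of the pairs $(e,f)$ whose
union it is. For large $\nu$, three applications of Ramsey's theorem give a set
$J\subseteq[\nu]$ of size $qs$ within which alike pairs with $e\neq f$ have the
same pattern.

Split $J$ into $q$ intervals of $s$ consecutive elements, and let $I$ contain
one element of each. Suppose that $e,f\subseteq I$, that $i\in e\setminus f$
and $j\in f\setminus e$, and that $(\alpha,\beta)$ is in the pattern of
$(e,f)$. Moving $i$ within its interval gives $s$ sets $e'$, and moving $j$
within its interval gives $s$ sets $f'$. All the pairs $(e',f')$ are alike. So
the $\alpha$th vertices of the sets $S_{e'}$ and the $\beta$th vertices of the
sets $S_{f'}$ span a $K_{s,s}$ subgraph, a contradiction.
\end{proof}

\begin{lemma}\label{scatter}
For all $d,m,t$ there is $n=n(d,m,t)$ such that the following holds. If $B$ is
a set of $n$ vertices in a $t$-clean graph $G$, then there is
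$A\subseteq V(G)$ with $|A|\leq dn^2$ such that some $m$ vertices of
$B\setminus A$ are pairwise at distance more than $d$ in $G\setminus A$.
\end{lemma}

\begin{proof}
Let $n=\nu(d,R(2t^2,m),t)$ and $B=\{b_1,\dots,b_n\}$. Take a maximal family of
induced paths of length at most $d$, each joining a different pair of vertices
of $B$, whose interiors are disjoint from $B$ and from each other. Put
$S_{\{i\}}=\{b_i\}$. Let $S_{\{i,j\}}$ be the interior of the path joining
$b_i$ and $b_j$, or the empty set if the family has no such path. Let $I$ be
given by Lemma~\ref{tidy}; in particular, $B'=\{b_i:i\in I\}$ is stable.

Suppose that $2t^2$ vertices of $B'$ are pairwise joined by paths of the
family. By the choice of $I$, these paths form an induced subdivision of
$K_{2t^2}$ in which every edge is subdivided. Deleting vertices from it gives
an induced subdivision of $W_{t\times t}$, a contradiction.

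Since $|B'|=R(2t^2,m)$, there is therefore a set $X\subseteq B'$ of $m$
vertices no two of which are joined by a path of the family. Let $A$ consist of
$B\setminus X$ and the interiors of all paths of the family, so
$|A|\leq dn^2$. If $G\setminus A$ had a path of length at most $d$ between two
vertices of $X$, then a shortest such path would be induced and would have no
interior vertex in $X$. It could be added to the family, contrary to
maximality.
\end{proof}

\section{Stars attached to a connected graph}\label{sec:stars}

We now grow stars from the vertices of a block, as in \cite{LR,VII}, and join
their roots by geodesics.

\begin{lemma}\label{stars}
For all $t,\delta,\lambda,\sigma$ and $m\geq2$ there is $k$ such that every
$t$-clean graph $G$ with a $k$-block has
\begin{itemize}
\item a connected induced subgraph $H$;
\item a set $X$ of $m$ vertices of $H$, pairwise at distance at least $2\sigma$
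in $H$; and
\item pairwise anticomplete induced copies $F_x$ of $S_{\delta,\lambda}$, for
$x\in X$, such that $F_x$ has root $x$ and $F_x\setminus\{x\}$ is anticomplete
to $H\setminus\{x\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $s=R(t,t)$, $d=2\lambda+2\sigma$ and $\ell=\delta+sm(2\lambda+3)$. Take
$\nu=\nu(\lambda,\ell,t)$ from Lemma~\ref{tidy} and $n=n(d,m,t)$ from
Lemma~\ref{scatter}, and let
\[
c=\lambda\nu+s\binom{m(\ell\lambda+1)}{s},\qquad k=dn^2+c.
\]
Apply Lemma~\ref{scatter} to $n$ vertices of a $k$-block, and let
$G_0=G\setminus A$. We obtain a set $X$ of $m$ vertices that is $c$-inseparable
in $G_0$, and whose vertices are pairwise at distance more than $d$ in $G_0$.

\sta{\label{bigstar}Every $x\in X$ is the root of an induced copy $T_x$ of
$S_{\ell,\lambda}$ in $G_0$.}

Fix $y\in X\setminus\{x\}$. For $i=1,\dots,\nu$ in turn, take an induced path
from $x$ to $y$ in $G_0\setminus(L_1\cup\dots\cup L_{i-1})$, and let $L_i$
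consist of the $\lambda$ vertices that follow $x$ on it. The path exists
because fewer than $c$ vertices have been deleted. Its length exceeds $d$, so
$L_i$ is defined and avoids $y$. Apply Lemma~\ref{tidy} with $S_{\{i\}}=L_i$
and $S_{\{i,j\}}=\emptyset$. It gives $\ell$ pairwise anticomplete sets $L_i$,
which we take as the legs of $T_x$. Thus \eqref{bigstar} holds.
\medskip

Since $d>2\lambda$, the stars $T_x$ are pairwise anticomplete. Their union $T$
has $m(\ell\lambda+1)$ vertices. Let $Z$ be the set of vertices of
$G_0\setminus T$ with at least $s$ neighbors in $T$. Any $s$ vertices have
fewer than $s$ common neighbors, so $|Z|<c$. Hence $X$ lies in one component of
$G_1=G_0\setminus Z$. Take $m-1$ geodesics of $G_1$ from one vertex of $X$ to
the others, and let $H$ be the subgraph induced by their vertices. The
geodesics may pass through $T$. The first two conclusions hold for $H$ and $X$.

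\sta{\label{survive}For every $x\in X$, at least $\delta$ legs of $T_x$ are
anticomplete to $H\setminus\{x\}$.}

Say that a vertex $v\neq x$ of $G_1$ \emph{spoils} a leg of $T_x$ if it lies in
that leg or has a neighbor in it. Since $T_x\subseteq G_1$, such a vertex is
within distance $\lambda+1$ of $x$ in $G_1$. So a geodesic of $G_1$ contains at
most $2\lambda+3$ such vertices. Each of them spoils at most one leg if it lies
in $T$, because $T$ is induced. Otherwise it spoils fewer than $s$ legs,
because it is not in $Z$. In all, the vertices of $H\setminus\{x\}$ spoil at
most $sm(2\lambda+3)=\ell-\delta$ legs. Thus \eqref{survive} holds.
\medskip

Let $F_x$ consist of $x$ and $\delta$ legs given by \eqref{survive}. These
stars satisfy the third conclusion.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\begin{proof}
Fix $t$. Let $\theta$ be the number of components of $F$, and put
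$\delta=\lambda=|V(F)|$. Choose $m$ by Lemma~\ref{connectifier}, and then $k$
by Lemma~\ref{stars}. By Theorem~\ref{block}, it suffices to find an induced
$\sigma$-connectification of $F$ with respect to $\pi$ in every $t$-clean graph
$G$ with a $k$-block.

Take $H$, $X$ and the stars $F_x$ from Lemma~\ref{stars}. By
Lemma~\ref{connectifier}, $H$ has an induced $\sigma$-connectifier $C$ with
terminals $(x_1,\dots,x_\theta)$ in $X$. For each $i\in[\theta]$, shorten or
delete legs of $F_{x_i}$ to obtain a copy, rooted at $x_i$, of the component of
$F$ with root $\pi(i)$. These copies are pairwise anticomplete, and the legs of
the $i$th copy are anticomplete to $C\setminus\{x_i\}$. Together with $C$, they
induce a $\sigma$-connectification of $F$ with respect to $\pi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aboulker}
P. Aboulker, I. Adler, E. J. Kim, N. L. D. Sintiari and N. Trotignon.
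``On the tree-width of even-hole-free graphs.''
\emph{European J. Combin.} \textbf{98} (2021), 103394.

\bibitem{VII}
T. Abrishami, B. Alecu, M. Chudnovsky, S. Hajebi and S. Spirkl.
``Induced subgraphs and tree decompositions VII. Basic obstructions in $H$-free
graphs.'' \emph{J. Combin. Theory Ser. B} \textbf{164} (2024), 443--472.

\bibitem{XIII}
B. Alecu, M. Chudnovsky, S. Hajebi and S. Spirkl.
``Induced subgraphs and tree decompositions XIII. Basic obstructions in
$\mathcal H$-free graphs for finite $\mathcal H$.''
\emph{Advances in Combinatorics} 2024:6.

\bibitem{Bonnet}
\'E. Bonnet. ``Sparse induced subgraphs of large treewidth.''
\emph{arXiv:2405.13797} (2024).

\bibitem{DGM}
C. Dallard, J. P. Gollin and A. Munaro.
``Treewidth versus Hadwiger number: Graph classes with dominated balanced
separators are quasi-linearly treewidth-Hadwiger bounded.''
\emph{arXiv:2611.14070} (2026).

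\bibitem{DaviesOWR}
J. Davies. Contribution to an Oberwolfach report,
\emph{DOI:10.4171/OWR/2022/1}.

\bibitem{DaviesVM}
J. Davies. ``Vertex-minor-closed classes are $\chi$-bounded.''
\emph{arXiv:2008.05069} (2020).

\bibitem{Dvorak}
Z. Dvo\v{r}\'ak. ``Induced subdivisions and bounded expansion.''
\emph{European J. Combin.} \textbf{69} (2018), 143--148.

\bibitem{EW}
J. Erde and D. Wei\ss auer. ``A short derivation of the structure theorem for
graphs with excluded topological minors.''
\emph{SIAM J. Discrete Math.} \textbf{33} (2019), 1654--1661.

\bibitem{GM}
M. Grohe and D. Marx. ``Structure theorem and isomorphism test for graphs with
excluded topological subgraphs.''
\emph{SIAM J. Comput.} \textbf{44} (2015), 114--159.

\bibitem{Korhonen}
T. Korhonen. ``Grid induced minor theorem for graphs of small degree.''
\emph{J. Combin. Theory Ser. B} \textbf{160} (2023), 206--214.

\bibitem{LR}
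V. Lozin and I. Razgon. ``Tree-width dichotomy.''
\emph{European J. Combin.} \textbf{103} (2022), 103517.

\bibitem{Pohoata}
A. C. Pohoata. ``Unavoidable induced subgraphs of large graphs.''
Senior thesis, Princeton University (2014).

\bibitem{Ramsey}
F. P. Ramsey. ``On a problem of formal logic.''
\emph{Proc. London Math. Soc.} (2) \textbf{30} (1930), 264--286.

\bibitem{RS}
N. Robertson and P. Seymour. ``Graph minors. V. Excluding a planar graph.''
\emph{J. Combin. Theory Ser. B} \textbf{41} (1986), 92--114.

\bibitem{Wholes}
D. Wei\ss auer. ``In absence of long chordless cycles, large tree-width becomes
a local phenomenon.''
\emph{J. Combin. Theory Ser. B} \textbf{139} (2019), 342--352.

\bibitem{Wblocks}
D. Wei\ss auer. ``On the block number of graphs.''
\emph{SIAM J. Discrete Math.} \textbf{33} (2019), 346--357.

\end{thebibliography}

\end{document}
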